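\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,theorem}
\theoremstyle{change}
\theorembodyfont{\itshape}
\newtheorem{Tm}{\normalfont\scshape Theorem}[section]
\newtheorem{Pp}[Tm]{\normalfont\scshape Proposition}
\newtheorem{Lm}[Tm]{\normalfont\scshape Lemma}
\newtheorem{Cr}[Tm]{\normalfont\scshape Corollary}
\theorembodyfont{\rmfamily}
\newtheorem{Df}[Tm]{\normalfont\scshape Definition}
\newtheorem{Ex}[Tm]{\normalfont\scshape Example}
\newtheorem{Rm}[Tm]{\normalfont\scshape Remark}
\newenvironment{Pf}{\par{\scshape Proof }}{\hspace*{\fill}{\scshape QED}\par\bigskip}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\EE}{\mathcal{E}}
\renewcommand{\phi}{\varphi}

\title{Hopf algebras of trees \\ and free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
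We prove that Runge--Kutta methods form a free group under composition, give a basis, and show that this group and the Grossman--Larson algebra generate their free product. More generally, the characters of finite rank generate a free group for every non-resonant Hopf algebra in the family of van der Laan and Moerdijk.
\end{abstract}

\section{Introduction}

The Connes--Kreimer Hopf algebra of rooted trees \cite{CK} is the initial commutative algebra with a linear operator. Moerdijk \cite{Moer} and van der Laan--Moerdijk \cite{LM} used this property to place it in a family of Hopf algebras of coloured trees, and the latter paper relates the Lie algebras of the duals to pre-Lie algebras. In the Connes--Kreimer case the structure of this Lie algebra is known. It is the free pre-Lie algebra on one generator (Chapoton--Livernet \cite{CL}), and it is free as a Lie algebra (Foissy \cite{Foissy}, Chapoton \cite{Chap}).

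The subject began with a group, however. Butcher \cite{Butcher} showed in 1972 that Runge--Kutta methods form a group $R$ under composition, dense in what is now known to be the character group $G$ of the Connes--Kreimer Hopf algebra (cf.\ Hairer--Wanner \cite{HW}, Brouder \cite{Brouder}). To our knowledge the relations in $R$ have never been determined. The theorem of Foissy and Chapoton does not determine them: it says that $G$ is a free pro-unipotent group, and such a group has many dense subgroups that are not free. We show that $R$ is a free group. The same holds for the much larger group generated by the characters of finite rank, which include the multiderivative, Rosenbrock and average vector field methods, and it holds for all non-resonant members of the family of \cite{LM}.

Section \ref{characters} recalls the family and explains how algebras with an operator produce characters. Section \ref{free} proves the general freeness theorem (Theorem \ref{main}). The recursion which defines the coproduct is read as a cocycle with values in a free module, and the almost stability theorem of Dicks and Dunwoody \cite{DD,DD2} then supplies a tree on which the group acts. Section \ref{basis} constructs such a tree for $R$ by hand, and obtains a basis adapted to the number of stages (Theorem \ref{basisthm}). Section \ref{primitives} shows that this basis remains free in the completed dual of the Hopf algebra (Theorem \ref{independence}). In particular, its logarithms can be adjoined to the generators of Foissy and Chapoton without creating a relation. Section \ref{associative} treats planar trees.

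\section{Characters from initial objects}\label{characters}

Throughout, $k$ is a field of characteristic zero. Fix $n\geq1$. Let $T$ be the vector space spanned by rooted trees with edges coloured by $\{1,\ldots,n\}$, let $C=\Sym(T)$ be the algebra of forests, and put $B=C^{\otimes n}$. These spaces are graded by the number $|\cdot|$ of vertices. Joining $n$ forests to a new root, the $j$-th by edges of colour $j$, is a linear isomorphism $\lambda:B\to T$ of degree one. The pair $(C,\lambda)$ is initial among commutative algebras $A$ with a linear map $\alpha:A^{\otimes n}\to A$ (see \cite[Section 3]{LM}).

Choose parameters $q_{ij}\in k$ for $i=1,2$ and $1\leq j\leq n$, and define $\sigma_i:B\to C$ on forests by $\sigma_i(f_1,\ldots,f_n)=\prod_j q_{ij}^{|f_j|}f_j$, where $0^0=1$. By \cite[Section 4]{LM}, the recursion
\[
\Delta\lambda(b)=\sum\sigma_1(b')\otimes\lambda(b'')+\lambda(b')\otimes\sigma_2(b'')\qquad(b\in B)
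\]
makes $C$ a graded connected Hopf algebra. The full linear duals $C^*$ and $B^*$ are algebras under convolution, with the counit as unit $1$. Let $s_i,\ell:C^*\to B^*$ be the transposes of $\sigma_i$ and $\lambda$. The $\sigma_i$ are coalgebra maps, so the $s_i$ are algebra maps, and the recursion becomes
\begin{equation}\label{leibniz}
\ell(\xi\eta)=s_1(\xi)\,\ell(\eta)+\ell(\xi)\,s_2(\eta).
\end{equation}

Let $G\subset C^*$ be the group of characters of $C$. The characters of $B$ form the group $G^n$. For $a\in k$ define an algebra endomorphism $\theta_a$ of $C^*$ by $(\theta_a\xi)(f)=a^{|f|}\xi(f)$. Then $s_i(g)=(\theta_{q_{i1}}g,\ldots,\theta_{q_{in}}g)$ for $g\in G$. A character may be prescribed freely on trees, so we identify the set $G$ with $T^*$, and $\ell:G\to B^*$ is a bijection.

Every $g\neq1$ in $G$ has the form $1+X+\cdots$, where $X\neq0$ is homogeneous of some degree $d\geq1$ and the remaining terms have higher degree. We call $X$ the \textit{leading term}. It vanishes on forests with more than one tree, so $\ell(X)\neq0$. The leading term of $g^m$ is $mX$ for $m\neq0$, and hence $G$ is torsion free.

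\begin{Df}
The parameters are \textit{non-resonant} if for every $d\geq1$ there is a colour $j$ with $q_{1j}^d\neq q_{2j}^d$. A character $g\in G$ has \textit{finite rank} if there is a subspace $N\subset T$ of finite codimension such that $\ell(g)$ factors through $B\to\Sym(T/N)^{\otimes n}$.
\end{Df}

For instance, the parameters are non-resonant if all $q_{2j}$ vanish and some $q_{1j}$ does not. This covers the pre-Lie members of the family studied in \cite[Section 5]{LM}, apart from the one with all parameters zero.

\begin{Ex}\label{objects}
Let $(A,\alpha)$ be a commutative algebra with an $n$-ary map whose image is finite dimensional, and let $\psi:(C,\lambda)\to(A,\alpha)$ be the unique morphism. Any linear form $\beta$ on $A^{\otimes n}$ defines a character $g$ by $\ell(g)=\beta\circ\psi^{\otimes n}$. It has finite rank, with $N=T\cap\ker\psi$.
\end{Ex}

\begin{Ex}\label{methods}
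For $n=1$, $q_{11}=1$ and $q_{21}=0$ we have the Connes--Kreimer Hopf algebra, and $G$ is the Butcher group. We recall its meaning from \cite[Section III.1]{HLW}. Given a differential equation $y'=F(y)$ with elementary differentials $F_t$, a character $g$ stands for the B-series
\[
y\longmapsto y+\sum_t\frac{h^{|t|}g(t)}{|\mathrm{Aut}(t)|}F_t(y),
\]
and $gg'$ stands for $g$ followed by $g'$. If $y_u$ is the B-series of a character $u$, then the coefficient of the tree $\lambda(f)$ in $hF(y_u)$ is $u(f)$. Consequently a method has finite rank if it can be written as
\[
y\longmapsto y+h\,\mu\bigl(F(y+z_1v_1+\cdots+z_rv_r)\bigr),
\]
where the $y+v_i$ are B-series and $\mu$ is a linear form on $k[z_1,\ldots,z_r]$. Runge--Kutta methods have this form with $\mu$ a combination of point evaluations. For multiderivative and Rosenbrock methods $\mu$ also involves derivatives, and for the average vector field method \cite{QM} it is integration over $[0,1]$.
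\end{Ex}

\section{Free groups of characters}\label{free}

Let $G$ act linearly on $B^*$ by $g\cdot m=s_1(g)\,m\,s_2(g)^{-1}$. Left or right multiplication by a character of $B$ is the transpose of an algebra automorphism of $B$. Thus $G$ also permutes the ideals of $B$. Put $c(g)=\ell(g)s_2(g)^{-1}$. By (\ref{leibniz}) this is a cocycle:
\begin{equation}\label{cocycle}
c(gg')=c(g)+g\cdot c(g').
\end{equation}

\begin{Lm}\label{affine}
If $g\neq1$, then the map $m\mapsto c(g)+g\cdot m$ has no fixed point in $B^*$.
\end{Lm}
\begin{Pf}
Let $X$ be the leading term of $g$ and $d$ its degree. Then $g\cdot m-m$ vanishes in degrees below $d$, whereas the component of $c(g)$ in degree $d-1$ is $\ell(X)\neq0$.
\end{Pf}

We look for a free submodule of $B^*$ which contains $c(g)$ for all $g$ of finite rank.

\begin{Df}
An ideal $J\subset B$ is \textit{wandering} if $B/J$ is a finitely generated algebra and no prime ideal containing $J$ is stable under an element $g\neq1$ of $G$. Denote by $M\subset B^*$ the union of the annihilators $J^\perp$ of all wandering ideals.
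\end{Df}

The class of wandering ideals is stable under $G$ and under passing to larger ideals. It is also closed under finite intersections. Indeed, a prime containing $J\cap J'$ contains $J$ or $J'$, and $B/(J\cap J')$ is finitely generated by the Artin--Tate lemma, since $B/J\times B/J'$ is a finite module over it. As $(J\cap J')^\perp=J^\perp+J'^\perp$, it follows that $M$ is a $k[G]$-submodule of $B^*$.

\begin{Lm}\label{module}
The $k[G]$-module $M$ is free.
\end{Lm}
\begin{Pf}
For $e\geq0$ let $M_e$ be the union of the $J^\perp$ with $J$ wandering and $B/J$ of Krull dimension at most $e$, and put $M_{-1}=0$. These submodules exhaust $M$, so it suffices to show that each $M_e/M_{e-1}$ is free.

For a wandering prime $\pp$ with $\dim B/\pp=e$, take the union of the $J^\perp$ over the wandering ideals $J$ with radical $\pp$. This is a vector space; let $L_\pp$ be its image in $M_e/M_{e-1}$. If $J$ is wandering, then $B/J$ is noetherian. A primary decomposition $J=\bigcap J_i$ gives $J^\perp=\sum J_i^\perp$, and therefore the $L_\pp$ span $M_e/M_{e-1}$.

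Their sum is direct. Suppose that $m\in J^\perp$, where $J$ is wandering with radical $\pp$, and that the class of $m$ lies in the sum of the $L_{\pp'}$ with $\pp'\neq\pp$. Then $m\in J'^\perp$, where $J'$ is the intersection of finitely many ideals with such radicals $\pp'$ and of one ideal with quotient of dimension less than $e$. None of these ideals is contained in $\pp$, so neither is $J'$. Hence $\dim B/(J+J')<e$, and $m\in(J+J')^\perp\subset M_{e-1}$.

Finally, $G$ permutes the summands $L_\pp$ through its action on the wandering primes, which is free by definition.
\end{Pf}

\begin{Lm}\label{wander}
Assume that $k$ is algebraically closed and that the parameters are non-resonant. If $g$ has finite rank, then $c(g)\in M$.
\end{Lm}
\begin{Pf}
Choose $N\subset T$ as in the definition of finite rank, and let $W=N^\perp\subset T^*=G$. The form $\ell(g)$ vanishes on the kernel of $B\to\Sym(T/N)^{\otimes n}$, whose zero set in $G^n$ is $W^n$. Now $c(g)=\ell(g)v$ with $v\in G^n$. So $c(g)$ vanishes on an ideal $J$ with zero set $W^nv$ and with $B/J\cong\Sym(T/N)^{\otimes n}$. We show that $J$ is wandering.

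Suppose that a prime $\pp\supset J$ is stable under some $x\neq1$ in $G$, with leading term $X$ of degree $d$. By the Nullstellensatz some $u\in G^n$ vanishes on $\pp$. Then $x^m\cdot u\in W^nv$ for all integers $m$. Choose a colour $j$ with $\gamma=q_{1j}^d-q_{2j}^d\neq0$. Taking $j$-th components, we find
\[
w_m:=\theta_{q_{1j}}(x^m)\,u_j\,\theta_{q_{2j}}(x^{-m})\,v_j^{-1}\in W .
\]
Expand $x^{\pm m}=\exp(\pm m\log x)$, noting that $\log x$ starts with $X$. For each tree $t$ the value $w_m(t)$ is a polynomial in $m$, and each factor $m$ uses up at least $d$ degrees. Hence, if $|t|=rd$, the coefficient of $m^r$ in $w_m(t)$ is
\[
\sum_{a+b=r}\frac{(q_{1j}^d)^a(-q_{2j}^d)^b}{a!\,b!}\,X^r(t)=\frac{\gamma^r}{r!}\,X^r(t).
\]
The linear map which sends $t\in T$ to the polynomial $w_m(t)$ kills $N$. Its image is finite dimensional, so these polynomials have bounded degree. We conclude that $\ell(X^r)=0$ for all large $r$.

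Apply (\ref{leibniz}) to $X^rX$ and to $XX^r$. For large $r$ this gives
\[
s_1(X)^r\,\ell(X)=0,\qquad \ell(X)\,s_2(X)^r=0 .
\]
The graded dual of $B$ is an enveloping algebra by the Milnor--Moore theorem \cite{MM}, and thus has no zero divisors. Since $\ell(X)\neq0$, we get $s_1(X)=s_2(X)=0$. But the restriction of $s_i(X)$ to the $j$-th tensor factor of $B$ is $q_{ij}^dX$. This contradicts $\gamma\neq0$.
\end{Pf}

We use the almost stability theorem of Dicks and Dunwoody \cite[Theorem III.8.5]{DD} in the following form \cite[Theorem 5.4]{DD2}. \textit{Let $\Gamma$ be a group, $M$ a projective $k[\Gamma]$-module and $c:\Gamma\to M$ a cocycle. Then the set $M$, with the action $m\mapsto c(g)+g\cdot m$, is the vertex set of an oriented $\Gamma$-tree with finite edge stabilisers.} No finiteness condition on $\Gamma$ is needed.

\begin{Tm}\label{main}
For any number of colours and any non-resonant parameters, the characters of finite rank generate a free subgroup of $G$.
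\end{Tm}
\begin{Pf}
Extension of scalars is injective on characters and preserves finite rank, and subgroups of free groups are free. So we may assume that $k$ is algebraically closed. By (\ref{cocycle}), $\Gamma=\{g\in G\mid c(g)\in M\}$ is a subgroup, and by Lemma \ref{wander} it contains the characters of finite rank. The module $M$ is free over $k[\Gamma]$ by Lemma \ref{module}. Hence $M$, with the affine action, is the vertex set of an oriented $\Gamma$-tree. The action on vertices is free by Lemma \ref{affine}. A group which acts freely on an oriented tree is free \cite[I.3.3]{Serre}.
\end{Pf}

\begin{Cr}
The methods of Example \ref{methods} together generate a free group under composition. In particular Butcher's group of Runge--Kutta methods is free, and two Runge--Kutta methods commute only if they are powers of one Runge--Kutta method.
\end{Cr}

\begin{Rm}
The group $G$ itself is never free, because it is divisible. Some condition on the parameters is needed as well. If $q_{1j}=q_{2j}$ for all $j$, then $\Delta$ and its opposite satisfy the same recursion, so $G$ is abelian. Evaluation on the tree with one vertex maps the subgroup of Theorem \ref{main} onto $k$, so in this case it is not free. We do not decide the remaining resonant cases.
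\end{Rm}

\section{A basis for the Runge--Kutta group}\label{basis}

In this section and the next, $C$ is the Connes--Kreimer Hopf algebra. Then $B=C$, the action of $G$ on $C^*$ is left multiplication, and $c=\ell:G\to C^*$ is a bijection. From (\ref{cocycle}) we get
\begin{equation}\label{difference}
c(gy)-c(gx)=g\bigl(c(y)-c(x)\bigr),\qquad c(x^{-1}y)=x^{-1}\bigl(c(y)-c(x)\bigr).
\end{equation}
Distinct characters are linearly independent, so the group algebra $k[G]$ is a subalgebra of $C^*$. We write $k[S]$ for the span of a subset $S\subset G$.

\begin{Df}
A finite set $S\subset G$ is \textit{closed} if $c(S)\subset k[S]$. It is a \textit{stage set} for $g\in G$ if it is closed and $c(g)\in k[S]$. Let $R$ be the set of characters which have a stage set.
\end{Df}

These are exactly the characters of Runge--Kutta methods. An $s\times s$ matrix $(a_{ij})$ is an operator on the algebra $k^s$, and the unique morphism $C\to k^s$ has components $u_i\in G$ with $c(u_i)=\sum_ja_{ij}u_j$. The method with this matrix and with weights $\beta_j$ is given by $c(g)=\sum_j\beta_ju_j$; these equations are the usual recursion for its elementary weights. Conversely, a stage set determines a matrix and weights.

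\begin{Lm}
The set $R$ is a subgroup of $G$, and $c$ restricts to a bijection $R\to k[R]$.
\end{Lm}
\begin{Pf}
The first statement is Butcher's \cite{Butcher}. The empty set is a stage set for $1$. If $S$ and $S'$ are stage sets for $x$ and $y$, then $x^{-1}(S\cup S')$ is one for $x^{-1}y$, by (\ref{difference}). Closed sets lie in $R$, so $c(R)\subset k[R]$. A finite subset of $R$ becomes closed when we add a stage set for each of its elements. Hence $c^{-1}(k[R])\subset R$.
\end{Pf}

For $x,u\in R$ we call the coefficient $x_u$ of $u$ in $c(x)$ the \textit{coordinate} of $x$ at $u$.

\begin{Df}
A \textit{frame} is a finite non-empty set $S\subset R$ such that $c(u)-c(v)\in k[S]$ for all $u,v\in S$. For a frame $S$ put
\[
W_S=\{x\in R\mid c(x)-c(u)\in k[S]\},
\]
where $u$ is any element of $S$. The coordinates at $S$ identify $W_S$ with $k^S$. Let $\pi_S:R\to W_S$ be the retraction which preserves these coordinates. The \textit{components} of $W_S$ are the classes of the smallest equivalence relation on $W_S$ for which each subset $W_{S'}$, with $S'\subsetneq S$ a frame, lies in one class.
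\end{Df}

By (\ref{difference}), left translation by $R$ preserves frames, the sets $W_S$, their components and the retractions. The action on frames is free, because the stabiliser of a frame is finite and $R$ is torsion free. Moreover, a finite non-empty set $S\subset R$ is a frame with $x,y\in W_S$ if and only if $x^{-1}S$ is a stage set for $x^{-1}y$.

\begin{Lm}\label{retract}
Let $S$ and $S'$ be frames with $S\not\subset S'$. Then $\pi_S(W_{S'})$ lies in a single component of $W_S$.
\end{Lm}
\begin{Pf}
If $S\cap S'$ is empty, then the coordinates at $S$ are constant on $W_{S'}$, and the image is a point. Otherwise $S\cap S'$ is a frame, since $k[S]\cap k[S']=k[S\cap S']$. Choose $u\in S\cap S'$ and let $x\in W_{S'}$. The point $\pi_S(x)$ has the same coordinates as $u$ outside $S$, because it lies in $W_S$. It has the same coordinates as $u$ at $S\setminus S'$, because $x$ does. Thus $\pi_S(x)\in W_{S\cap S'}$, and $S\cap S'\subsetneq S$.
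\end{Pf}

Choose one frame $S$ in each $R$-orbit. Mark one point in each component of $W_S$, and call one of the marked points $p_S$. Let $\EE$ be the family of all elements $p_S^{-1}p$, where $S$ is a chosen frame and $p\neq p_S$ is a marked point of $W_S$. We say that this member of $\EE$ has \textit{size} $|S|$.

\begin{Tm}\label{basisthm}
The group $R$ is free on $\EE$. The subgroup $R_s$ generated by the methods with at most $s$ stages is free on the members of $\EE$ of size at most $s$, and hence is a free factor of $R$.
\end{Tm}
\begin{Pf}
Transport the markings to all frames by left translation. Consider the graph with vertex set $R$ which has an edge $(S,p)$ from $p_S$ to $p$ for each frame $S$ and each marked point $p\neq p_S$ of $W_S$. Since $R$ acts freely on frames, this is the Cayley graph of $R$ for the family $\EE$. We show that it is a tree.

Any two points of $W_S$ are joined by a path of edges belonging to frames contained in $S$. Indeed, by induction on $|S|$ this holds within each component, and the edges of $S$ join the components. If $g\neq1$ has stage set $S$, then $1,g\in W_S$. So the graph is connected, and $g$ is a word in members of $\EE$ of size at most $|S|$. Conversely, $p_S^{-1}p$ has the stage set $p_S^{-1}S$. This shows that the members of size at most $s$ generate $R_s$.

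Let $(S,p)$ be an edge, let $K$ be the component of $p$ in $W_S$, and let $\phi_{S,K}$ be the characteristic function of $\pi_S^{-1}(K)$. We claim:
\begin{quote}
$(*)$ The function $\phi_{S,K}$ increases by $1$ along $(S,p)$, and it is constant along every other edge $(S',p')$ with $|S'|\leq|S|$.
\end{quote}
For $S'=S$ this is clear, as $p$ is the only marked point in $K$. For $S'\neq S$ it follows from Lemma \ref{retract}. If the graph had a circuit, we could apply $(*)$ to an edge of the circuit with $|S|$ maximal. The function would then change exactly once around the circuit, which is impossible.
\end{Pf}

\begin{Ex}
Every singleton is a frame, and is a translate of $\{1\}$. The line $W_{\{1\}}$ consists of the Euler steps $y\mapsto y+ahF(y)$, and its components are points. So the Euler steps with $a\neq0$ form a basis of $R_1$.

If $S=\{u,v\}$ is a frame, then the lines $W_{\{u\}}$ and $W_{\{v\}}$ meet in one point of the plane $W_S$. Their union is a component, and all other components are points. Translate the point of intersection to $1$ and take it as $p_S$. Then $c(u)=au$ and $c(v)=a'v$, with $a\neq a'$ since $u\neq v$. So we obtain a basis of $R_2$ by adding the methods with matrix $\mathrm{diag}(a,a')$, $a\neq a'$, and two non-zero weights, taken up to the order of the stages.
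\end{Ex}

\begin{Cr}
Let $g\neq1$ be a Runge--Kutta method with $s$ distinct stages whose matrix cannot be made block triangular by permuting the stages. Then $g$ is not a composition, of any length, of methods with fewer than $s$ stages.
\end{Cr}
\begin{Pf}
Let $S$ be the stage set. No non-empty proper subset of $S$ is closed, so $\{1\}$ is a component of $W_S$. By Lemma \ref{retract}, $\pi_S$ is equal to $1$ along every path from $1$ with edges of size less than $s$, and thus on $R_{s-1}$. But $\pi_S(g)=g$.
\end{Pf}

\section{Primitives and logarithms}\label{primitives}

The generators of a free subgroup of $G$ may well satisfy relations in the algebra $C^*$. We now show that the members of $\EE$ do not. The main step is to detect them by primitive elements.

Let $P\subset C$ be the space of primitive elements, and let $I\subset k[R]$ be the augmentation ideal. We regard elements of $C$ as polynomial functions on $G$, so that $P$ consists of those which are homomorphisms $G\to k$. Restriction to $P$ defines a map
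\[
\rho:I/I^2\longrightarrow P^* .
\]
By Theorem \ref{basisthm}, the classes of $b-1$ for $b\in\EE$ form a basis of $I/I^2$.

Let $S\subset R$ be finite, and let $\phi:R\to k$ be a function which depends only on the coordinates at $S$. For $\xi=\sum_xa_xx\in I$ define
\[
\tau_\phi(\xi)=\sum_{g\in R}\Bigl(\sum_xa_x\phi(gx)\Bigr).
\]
We have $(gx)_u=g_u+x_{g^{-1}u}$ and $\sum a_x=0$. So the inner sum vanishes for all $g$ outside a finite set, which depends on $\xi$ and $S$ only. The form $\tau_\phi$ is invariant under left translation, and therefore factors through $I/I^2$.

\begin{Lm}\label{transfer}
If $\xi\in I$ vanishes on $P$, then $\tau_\phi(\xi)=0$ for all such $\phi$.
\end{Lm}

The use of injective modules in the proof is dual to the use of projective modules by Chapoton \cite{Chap}.

\begin{Pf}
For fixed $\xi$ and $S$, the number $\tau_\phi(\xi)$ depends on the values of $\phi$ at a fixed finite set of points. By interpolation we may assume that $\phi$ is a polynomial in the coordinates at $S$, say of degree at most $r$, with $r\geq1$.

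Let $D=ke\oplus k[R]$, where $R$ acts on $k[R]$ by left multiplication and on the new basis vector by $ge=e+c(g)$. Let $G$ act on $C$ from the right by $(fg)(x)=f(gx)$. The recursion for $\Delta$ shows that $V=k\oplus T\subset C$ is a submodule and that $\lambda$ induces an isomorphism of modules $C\cong V/k$. Pair $D$ with $V$ by
\[
\langle ae+m,\;a'+\lambda(f)\rangle=aa'+m(f)\qquad(a,a'\in k,\ m\in k[R],\ f\in C).
\]
Then $\langle xe,v\rangle=v(x)$ for $x\in R$. Since the $xe$ span $D$, we have $\langle g\delta,v\rangle=\langle\delta,vg\rangle$ for all $g\in R$, $\delta\in D$ and $v\in V$.

Let $D_j\subset D^{\otimes r}$ be spanned by the tensors with at least $j$ factors in $k[R]$. Let $V_j\subset V^{\otimes r}$ be spanned by the tensors with at least $r-j$ factors in $k$. These are submodules, $V_0=k$, and $D_{j+1}$ is orthogonal to $V_j$. For $1\leq j\leq r$, the quotients $D_j/D_{j+1}$ and $V_j/V_{j-1}$ are sums of $\binom rj$ copies of $k[R^j]$ and $C^{\otimes j}$ respectively, with the diagonal actions. They are paired summand by summand, by evaluation. Put
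\[
\zeta=\sum_xa_x(xe)^{\otimes r}\in D_1 .
\]
We claim that $\zeta\in ID_1$.

Let $Q\subset V^{\otimes r}$ consist of the elements which are $G$-invariant modulo $V_0$. It is orthogonal to $ID_1$. It is also orthogonal to $\zeta$. Indeed, let $f\in C$ be the image of $v\in Q$ under multiplication. Then $f(gx)-f(x)$ is independent of $x\in G$, so $f-f(1)$ is primitive, and $\langle\zeta,v\rangle=\xi(f)=0$. As $D_{r+1}=0$, the claim follows by induction once we show that, for $1\leq j\leq r$, any $\delta\in D_j$ orthogonal to $Q$ lies in $ID_j+D_{j+1}$.

For any rational module $L$ over the affine group scheme of $C$, the module $C\otimes L$ is injective \cite[Part I, Chapter 3]{Jantzen}. Thus $V_{j-1}/V_0$ is injective, being an iterated extension of sums of modules $C^{\otimes i}$ with $i\geq1$. It follows that every invariant of $V_j/V_{j-1}$ lifts to $Q\cap V_j$. Hence each summand in $k[R^j]$ of the class of $\delta$ is orthogonal to the invariant functions
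\[
(x_1,\ldots,x_j)\longmapsto f(x_1^{-1}x_2,\ldots,x_1^{-1}x_j),\qquad f\in C^{\otimes(j-1)} .
\]
By linear independence of characters, its coefficients add up to zero on each $R$-orbit in $R^j$. So it lies in $I\,k[R^j]$, and the claim is proved.

Now write $\phi(x)=\Phi((xe)^{\otimes r})$, where $\Phi$ is a linear form on $D^{\otimes r}$ which factors through the coordinate projection onto $(ke\oplus k[S])^{\otimes r}$. If a tensor $\delta$ has a factor $u\in R$, then $\Phi(g\delta)=0$ unless $gu\in S$. So $\delta\mapsto\sum_{g\in R}\Phi(g\delta)$ is a well-defined invariant linear form on $D_1$. It vanishes on $ID_1$, and its value on $\zeta$ is $\tau_\phi(\xi)$.
\end{Pf}

\begin{Pp}\label{linear}
The map $\rho$ is injective. Moreover, if $\xi\in I/I^2$ is non-zero, then $\rho(\xi)$ is non-zero in infinitely many degrees.
\end{Pp}
\begin{Pf}
Let $\xi\neq0$, and let $s$ be the largest size of a member of $\EE$ occurring in $\xi$. For a frame $S$ with $|S|=s$ and a component $K$ of $W_S$, write $\tau_{S,K}$ for the form $\tau_\phi$ attached to the characteristic function $\phi$ of $\pi_S^{-1}(K)$. For $b\in\EE$, the number $\tau_\phi(b-1)$ is the sum of the increments of $\phi$ along all edges labelled $b$ in the Cayley graph. If $p_S\notin K$, then $(*)$ shows that $\tau_{S,K}(\xi)$ is the coefficient in $\xi$ of the label of the edge of $S$ ending in $K$. If $p_S\in K$, then Lemma \ref{retract} shows in the same way that it is minus the sum of these coefficients over the other components. Thus the numbers $\tau_{S,K}(\xi)$ take finitely many values, not all zero. By Lemma \ref{transfer}, $\rho(\xi)\neq0$.

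Next put $\theta=\theta_2$. It is an algebra automorphism of $C^*$, and $c(\theta x)=2\,\theta c(x)$. Hence $\theta$ restricts to an automorphism of $R$ which preserves frames, components and retractions, and
\[
\tau_{\theta S,\theta K}(\theta\xi)=\tau_{S,K}(\xi).
\]
If we had $\theta\xi=2^d\xi$ with $d\geq1$, the finite non-empty set of non-zero values $\tau_{S,K}(\xi)$ would be stable under division by $2^d$. This is impossible, so $\theta-2^d$ is injective on $I/I^2$. If $\rho(\xi)$ vanished in all degrees above $r$, then $\rho$ would kill the non-zero element $\prod_{d=1}^r(\theta-2^d)\xi$, contrary to the first part.
\end{Pf}

Let $U\subset C^*$ be the graded dual of $C$, which is the Grossman--Larson algebra \cite{GL,Hoffman}. It is the enveloping algebra of the free pre-Lie algebra on one generator \cite{CL}, and the latter is a free Lie algebra \cite{Foissy,Chap}. Choose a set $Y$ of homogeneous free Lie generators. It has finitely many elements in each degree, so $U=k\langle Y\rangle$, and $C^*$ is the algebra of all formal series in words in $Y$. For $g\in G$, the element $\log g\in C^*$ is known in numerical analysis as the modified vector field of $g$.

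\begin{Tm}\label{independence}
Let $R$ be the group of Runge--Kutta methods, with its basis $\EE$.
\begin{enumerate}
\item The algebra map $U*k[R]\to C^*$ from the free product is injective.
\item The elements of $Y$ and the modified vector fields $\log b$, for $b\in\EE$, freely generate a free Lie subalgebra of $C^*$. The corresponding one-parameter subgroups of $G$ generate their free product.
\item Let $\gamma_m$ denote the lower central series. Then $R\cap\overline{\gamma_m(G)}=\gamma_m(R)$ for all $m$, where the closure is taken for the filtration by degree.
\end{enumerate}
\end{Tm}
\begin{Pf}
Let $\mm_r\subset C^*$ consist of the series in words of length at least $r$. An element of $C$ is primitive exactly when it is killed by $1$ and by all words of length at least two. So restriction to $P$ identifies $\mm_1/\mm_2$ with $P^*$, and $Y$ gives a basis of the forms supported in finitely many degrees. By Proposition \ref{linear}, the elements $y\in Y$ and $b-1$, for $b\in\EE$, are linearly independent modulo $\mm_2$. The same holds with $\log b$ in place of $b-1$.

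If $z_1,\ldots,z_r\in\mm_1$ are linearly independent modulo $\mm_2$, then their products of length $m$ are linearly independent modulo $\mm_{m+1}$. Hence the substitution
\[
k\langle\langle Z_1,\ldots,Z_r\rangle\rangle\longrightarrow C^*,\qquad Z_i\longmapsto z_i,
\]
preserves the least length of a word occurring in a series. In particular it is injective. All three statements concern finitely many generators at a time, so we may check them in a power series algebra.

Recall that the group algebra of a free group embeds in the power series algebra by sending the generators to the $1+Z_i$, and that $w-1$ involves only words of length at least $m$ if and only if $w\in\gamma_m$ (Magnus and Fox; see \cite{Fox} and \cite[Chapter 5]{MKS}). Applied to the elements $1+y$ and $b$, the first fact shows that they generate a free group whose elements are linearly independent in $C^*$. Since $U*k[R]$ is the algebra of the free product of the free monoid on the $1+y$ with $R$, this proves (i). The second fact proves (iii), because $\overline{\gamma_m(G)}\subset1+\mm_m$.

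For (ii), take the $z_i$ among the elements $y$ and $\log b$. The $Z_i$ generate a free Lie algebra. In a product $\exp(a_1Z_{i_1})\cdots\exp(a_mZ_{i_m})$ with all $a_l\neq0$ and distinct neighbouring indices, the word $Z_{i_1}\cdots Z_{i_m}$ has coefficient $a_1\cdots a_m\neq0$.
\end{Pf}

\begin{Ex}
The one-parameter subgroup of the element of degree one in $Y$ is the exact flow of the differential equation. So Runge--Kutta methods and the exact flow, for all multiples of the step size, generate the free product $R*(k,+)$.
\end{Ex}

\section{The associative case}\label{associative}

Let $C$ now be the initial associative algebra with an $n$-ary map. It is the tensor algebra on planar $n$-coloured trees, and the recursion of Section \ref{characters} again makes it a graded connected Hopf algebra \cite[Section 7]{LM}. Put $B=C^{\otimes n}$, and let $B^\circ\subset B^*$ be the subalgebra of forms which vanish on an ideal of finite codimension. The construction of Example \ref{objects}, applied to a finite dimensional associative algebra, gives a character $g$ with $\ell(g)\in B^\circ$.

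\begin{Tm}
For non-resonant parameters, the characters $g$ of the Hopf algebra of planar $n$-coloured trees with $\ell(g)\in B^\circ$ generate a free group.
\end{Tm}
\begin{Pf}
The $\sigma_i$ are still coalgebra maps, and $s_i(g)$ is a character of $B$ because $k$ is commutative. So the action on $B^*$ and the cocycle $c$ are defined as before, and Lemma \ref{affine} holds with the same proof. Moreover $c(g)\in B^\circ$ whenever $\ell(g)\in B^\circ$. By the proof of Theorem \ref{main}, it suffices to show that $B^\circ$ is a free $k[G]$-module.

As a left $B$-module, $B^\circ$ is a union of finite dimensional submodules, so it is exhausted by its socle filtration. The group $G$ acts through automorphisms of $B$. Hence it preserves this filtration, and it permutes the isotypic components of each layer through its action on the isomorphism classes of finite dimensional simple $B$-modules. It remains to see that this last action is free. Let $\chi\in B^\circ$ be the trace of such a module, and let $g\neq1$ have leading term $X$ of degree $d$. The component of $g\cdot\chi-\chi$ in degree $d$ is $\chi(1)\bigl(s_1(X)-s_2(X)\bigr)$. On the $j$-th tensor factor this equals $\chi(1)(q_{1j}^d-q_{2j}^d)X$, which is non-zero for some $j$.
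\end{Pf}

\end{document}
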